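\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\kk}{\mathbf{k}_0}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Heintze--Karcher inequality for singular capillary hypersurfaces]{Heintze--Karcher inequality for singular capillary hypersurfaces in wedges and convex containers}
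\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the capillary Heintze--Karcher inequality in a wedge of $\R^{n+1}$ with any number of faces, for hypersurfaces that may meet the edges. This answers a question of Jia, Wang, Xia and Zhang. With the positive part of their weight, the inequality holds for all contact angles. Moreover, nothing needs to be assumed about the hypersurface on a closed set of zero $(n-1)$-dimensional measure, and this size is optimal. The same is true for the anisotropic inequality in an arbitrary convex container. We determine the equality cases and deduce an Alexandrov-type theorem for singular capillary hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

The free surface of a weightless liquid drop at rest in a container has constant mean curvature and meets each wall at the angle given by Young's law. If the container has edges, the surface need not be smooth where it reaches them. Its behavior there has been studied since the work of Concus and Finn \cite{CF69}; see the book \cite{Finn}. In this paper we show that the Heintze--Karcher inequality, a main tool for classifying such surfaces, is affected neither by edges nor by small singular sets. Throughout, $n\ge2$.

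For a closed hypersurface $\Sigma=\partial\Omega\subset\R^{n+1}$ with mean curvature $H>0$, the inequality says that
\[
\int_\Sigma\frac1H\rd A\ge\frac{n+1}{n}|\Omega|.
\]
It goes back to Heintze and Karcher \cite{HK}, and Ros \cite{Ros} and Montiel--Ros \cite{MR} used it to prove Alexandrov's theorem.

By a \emph{wedge} we mean a cone with non-empty interior
\[
\W=\{x\in\R^{n+1}:\ip{x}{\bar N_i}\le0,\ i=1,\dots,L\},
\]
whose $L$ faces have outer unit normals $\bar N_i$ and lie in the hyperplanes $P_i=\bar N_i^\perp$. We fix angles $\theta_0^i\in(0,\pi)$ and a vector $\kk$ with
\begin{equation}\label{k0}
\ip{\kk}{\bar N_i}=\cos\theta_0^i,\qquad i=1,\dots,L.
\end{equation}
Such a vector exists for all angles if the $\bar N_i$ are linearly independent. In that setting, Jia, Wang, Xia and Zhang \cite{JWXZ1} proved that a smooth, compact, embedded hypersurface with $H>0$ and contact angles at most $\theta_0^i$ satisfies
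\begin{equation}\label{old}
\int_\Sigma\frac{1+\ip{\nu}{\kk}}{H}\rd A\ge\frac{n+1}{n}|\Omega|,
\end{equation}
provided that $|\kk|\le1$ and that either $L\le2$ or $\Sigma$ avoids the edges. They asked whether the condition on the edges can be dropped for $L>2$.

Later work has gone in two directions. For smooth hypersurfaces, the same authors \cite{JWXZ2} proved an anisotropic inequality in convex containers when $\partial\Sigma$ lies in the regular part of the wall. In the isotropic free boundary case they allowed $\partial\Sigma$ to cross edges at which exactly two faces meet, and they asked for the anisotropic version of this result. Ma, Ma and Yang \cite{MMY} treated the anisotropic problem in a wedge with two faces.

For singular hypersurfaces, following Delgadino--Maggi \cite{DM} in the closed case, Xia and Zhang \cite{XZ} classified the critical points of the capillary energy in a half-space that have an $\cH^{n-1}$-null singular set and a smooth contact line. De Rosa, Neumayer and Resende \cite{DNR} proved a Heintze--Karcher inequality in the half-space for viscosity subsolutions of Young's law, and applied it to critical points of finite perimeter with hydrophobic contact angle.

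We work with the following class. Let $K\subset\R^{n+1}$ be closed and convex, with non-empty interior $\mathring K$. A \emph{drop} in $K$ is a non-empty bounded open set $\Omega\subsetneq\mathring K$ which is the interior of its closure. Its \emph{surface} $\Sigma$ is the closure of $\partial\Omega\cap\mathring K$. We say that $\Sigma$ is \emph{regular outside} a closed set $Z\subset\Sigma$ if
\begin{itemize}
\item[(R1)] $M=(\Sigma\cap\mathring K)\setminus Z$ is an embedded $C^2$ hypersurface, whose outer unit normal we denote by $\nu$;
\item[(R2)] every $x\in(\Sigma\cap\partial K)\setminus Z$ has an outer unit normal $\nu(x)$, in the sense that $\ip{z-x}{\nu(x)}\le o(|z-x|)$ as $z\to x$ in $\Omega$.
\end{itemize}
Hypersurfaces that are smooth up to the boundary belong to this class, with $Z=\emptyset$. Integrals over $\Sigma$ are taken over $M$. In a wedge, the contact angle at $x\in(\Sigma\cap P_i)\setminus Z$ is defined by $\cos\theta^i(x)=-\ip{\nu(x)}{\bar N_i}$.

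To describe the extremal drops, let $\cW$ be a convex body. For $y\in K$ and $r>0$, let $D$ be the interior of the convex hull of $\{y\}\cup(y+r\cW)$. A non-empty set $D\cap\mathring K$ is called a \emph{$\cW$-cap} of radius $r$ if
\begin{itemize}
\item inside $D$, the set $K$ coincides with its tangent cone with vertex $y$, and
\item $\partial D\cap\mathring K\subset y+r\partial\cW$.
\end{itemize}
For $K=\W$ and $\cW=\bar B_1(\kk)$ we speak of \emph{capillary caps}. If $|\kk|\le1$, these are the sets $B_r(y+r\kk)\cap\mathring\W$ for which the open ball meets only faces containing $y$. Balls contained in $\W$ are included.

\begin{theorem}\label{ThmWedge}
Let $\W$ be a wedge and let $\kk$ satisfy \eqref{k0}. Let $\Omega$ be a drop in $\W$ whose surface $\Sigma$ is regular outside a closed set $Z$ with $\cH^{n-1}(Z)=0$. Assume that $H>0$ on $M$ and that $\theta^i\le\theta_0^i$ on $(\Sigma\cap P_i)\setminus Z$ for every $i$. Then
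\begin{equation}\label{HKwedge}
\int_\Sigma\frac{(1+\ip{\nu}{\kk})_+}{H}\rd A\ge\frac{n+1}{n}|\Omega|.
\end{equation}
Equality holds if and only if every component of $\Omega$ is a capillary cap.
\end{theorem}

When $|\kk|\le1$, \eqref{HKwedge} is \eqref{old}. Thus the case $Z=\emptyset$ answers the question in \cite{JWXZ1}.

\begin{remark}\
\begin{itemize}
\item[(i)] Near $Z$ we assume no bound on area or curvature, and no first variation identity. In particular, if $\Sigma$ meets the edges in an $\cH^{n-1}$-null set, no information at the edges is needed.
\item[(ii)] The inequality can fail when $\cH^{n-1}(Z)$ is positive, however small (Example \ref{ExCrease}).
\item[(iii)] If $|\kk|>1$, then \eqref{old} is false, so the positive part is needed (Example \ref{ExFlat}). Equality in \eqref{HKwedge} can still occur in this range (Example \ref{ExOrthant}).
\end{itemize}
\end{remark}

Our treatment of $Z$ uses only the convexity of the container. Let $\cW$ be a smooth convex body with positive principal curvatures, let $F$ be its support function, and put $\Phi=DF$. The anisotropic mean curvature of $M$ is $H^F=\tr {\rm d}(\Phi\circ\nu)$.

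\begin{theorem}\label{ThmConvex}
Let $K$ be any closed convex set with non-empty interior, and assume that $0\in\mathring\cW$. Let $\Omega$ be a drop in $K$ whose surface $\Sigma$ is regular outside a closed set $Z$ with $\cH^{n-1}(Z)=0$. Assume that $H^F>0$ on $M$ and that
\begin{equation}\label{angle}
\ip{\Phi(\nu(x))}{N}\le0
\end{equation}
for every $x\in(\Sigma\cap\partial K)\setminus Z$ and every outer normal $N$ of $K$ at $x$. Then
\[
\int_\Sigma\frac{F(\nu)}{H^F}\rd A\ge\frac{n+1}{n}|\Omega|.
\]
Equality holds if and only if every component of $\Omega$ is a $\cW$-cap.
\end{theorem}

For $Z=\emptyset$ this contains \cite[Theorems 1.2 and 1.3]{JWXZ2} and the anisotropic inequality asked for there.

Theorem \ref{ThmWedge} leads to the following Alexandrov-type theorem.

\begin{theorem}\label{ThmAlex}
Let $\W$ be a wedge, and let $\kk$ satisfy \eqref{k0} and $|\kk|\le1$. Let $\Omega$ be a drop in $\W$, and let $Z\subset\Sigma$ be a closed set with $\cH^{n-1}(Z)=0$ which contains the points of $\Sigma$ on the edges. Assume that $\Sigma\setminus Z$ is an embedded $C^2$ hypersurface with boundary on $\partial\W$, which has constant mean curvature $H\ne0$ and meets each $P_i$ at the angle $\theta_0^i$. Assume also one of the following:
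\begin{itemize}
\item[(a)] $\cH^n(\Sigma\cap B_r(x))\le Cr^n$ for all $x\in Z$ and $r>0$;
\item[(b)] $\Omega$ has finite perimeter and is a critical point of $|\Sigma|-\sum_i\cos\theta_0^i\,\cH^n(\partial^*\Omega\cap P_i)-H|\Omega|$ under flows tangent to the faces.
\end{itemize}
Then $\Omega$ is a finite disjoint union of capillary caps of radius $n/H$. If $|\kk|<1$, the assumption $H\neq0$ is superfluous.
\end{theorem}

For $L=1$ this allows singularities on the contact line, which are excluded in \cite{XZ}. Unlike the rigidity theorems of \cite{DNR}, it assumes that the singular set is small, but it covers hydrophilic angles.

As in \cite{JWXZ1,JWXZ2}, we cover $\Omega$ by the shifted parallel hypersurfaces $x-t\Phi(\nu(x))$, using the first point at which the bodies $y+t\cW$ touch $\Sigma$. At regular boundary points, on edges or not, touching is excluded by a separation argument. The main step concerns $Z$, where touching does occur, for instance at the contact point of two balls.

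We show that $\Sigma$ is nevertheless mean convex at $Z$ in a barrier sense. To do so, we look at $\Sigma$ from inside $\Omega$, along a direction that points out of the container. The visible part is the graph of a discontinuous function, and after a suitable regularization its flux has a good sign both at the jumps and at the wall. The flux of a graph is bounded, so $Z$ can be cut out at no cost.

This last idea is that of De Giorgi--Stampacchia \cite{DGS} for minimal graphs, and of the Concus--Finn comparison principle \cite[Chapter 5]{Finn}. Inf-convolution is a standard way to pass from barrier inequalities to integral ones; see \cite{JJ}.

Section \ref{Sec2} fixes the notation and deals with regular points, and Section \ref{Sec3} deals with singular points. Theorems \ref{ThmConvex}, \ref{ThmWedge} and \ref{ThmAlex} are proved in Sections \ref{Sec4}, \ref{Sec5} and \ref{Sec6} respectively. The examples are in Appendix \ref{App}.

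\section{Notations and Preliminaries}\label{Sec2}

In Sections \ref{Sec2}--\ref{Sec4} we make the assumptions of Theorem \ref{ThmConvex}, \emph{except that $\cW$ need not contain the origin}. Thus $F$ may change sign. This includes the setting of Theorem \ref{ThmWedge}: for $\cW=\bar B_1(\kk)$ we have
\[
F(e)=|e|+\ip{e}{\kk},\qquad\Phi(e)=\frac e{|e|}+\kk,\qquad H^F=H,
\]
and \eqref{angle} says that $\theta^i\le\theta_0^i$. See \cite{JWXZ2} for this way of viewing capillarity.

For $e\ne0$, $\Phi(e)$ is the point of $\partial\cW$ with outer normal $e$. Hence
\begin{equation}\label{Fenchel}
\ip{\Phi(e')}{e}\le\ip{\Phi(e)}{e}=F(e)\qquad\text{for all }e,e'\neq0.
\end{equation}
The matrix $D^2F(e)$ annihilates $e$ and is positive definite on $e^\perp$. The eigenvalues of ${\rm d}(\Phi\circ\nu)$ on $M$ are real, and we call them $\kappa_1,\dots,\kappa_n$. Where $\nabla\varphi\neq0$ we put
\[
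\cL\varphi=\dv\Phi(\nabla\varphi)=\tr\big(D^2F(\nabla\varphi)D^2\varphi\big).
\]

For $x\in K$, let $T(x)=\bigcup_{\lambda>0}\lambda(\mathring K-x)$ be the open tangent cone. Its polar cone $\cN(x)$ is the cone of outer normals, and equals $\{0\}$ if $x\in\mathring K$. The set-valued map $\cN$ has closed graph.

Let $G$ be the closure of the open set $\mathring K\setminus\overline\Omega$. Then $\Sigma\subset G$ and $\mathring K\setminus G=\Omega$. A function $\varphi$, smooth near $x\in G$, is a \emph{test function at $x$} if $\varphi|_G$ has a local minimum at $x$ and $\nabla\varphi(x)\ne0$. We then call $\nabla\varphi(x)$ a \emph{touching normal}. A vector $e\neq0$ is \emph{admissible at $x$} if
\begin{equation}\label{adm}
\ip{\Phi(e)}{N}>0\ \text{ for all }N\in\cN(x)\setminus\{0\},\qquad\text{and}\qquad-e\notin\cN(x).
\end{equation}
This is an open condition on $(x,e)$, and it always holds if $x\in\mathring K$. If $F(e)\ge0$, the second requirement follows from the first.

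\begin{lemma}\label{LemReg}
Let $\varphi$ be a test function at $x\in G\setminus Z$ with $\nabla\varphi(x)$ admissible. Then $x\in M$, $\nabla\varphi(x)$ is a positive multiple of $\nu(x)$, and $\cL\varphi(x)>0$.
\end{lemma}

\begin{proof}
Let $e=\nabla\varphi(x)/|\nabla\varphi(x)|$. If $x\notin\Sigma$, then $G$ coincides with $K$ near $x$. This gives $-e\in\cN(x)$, contrary to \eqref{adm}.

Suppose that $x\in\Sigma\cap\partial K$, and write $\nu=\nu(x)$. By \eqref{angle} and \eqref{adm} we have $e\ne\nu$. So the open convex cone
\[
C=\{v:\ip v\nu>0>\ip ve\}
\]
is not empty. If $v\in C\cap T(x)$, then (R2) gives $x+tv\in\mathring K\setminus\Omega\subset G$ for small $t>0$, while $\varphi(x+tv)<\varphi(x)$. Hence $C$ and $T(x)$ are disjoint.

Separating them, we find $N\in\cN(x)\setminus\{0\}$ with $\ip Nv\ge0$ on $C$. This means that $N=\lambda\nu-\lambda'e$ with $\lambda,\lambda'\ge0$. Now \eqref{angle}, \eqref{adm} and \eqref{Fenchel} give the contradiction
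\[
0<\ip{\Phi(e)-\Phi(\nu)}{N}
=\lambda\big(\ip{\Phi(e)}{\nu}-F(\nu)\big)+\lambda'\big(\ip{\Phi(\nu)}{e}-F(e)\big)\le0.
\]

Thus $x\in M$. Near $x$, the set $G$ is the outer side of $M$. Hence $e=\nu(x)$ and $D^2\varphi\ge|\nabla\varphi|\,{\rm d}\nu$ on $T_xM$, so that $\cL\varphi(x)\ge H^F(x)>0$.
\end{proof}

We shall use Alexandrov's differentiability theorem in the following standard form. At almost every point, a convex function has a second order Taylor expansion, and its subdifferential has the corresponding first order expansion. At such a point, the first and second derivatives of its mollifications converge to those of the expansion.

\section{Touching at Singular Points}\label{Sec3}

\begin{proposition}\label{PropKey}
If $\varphi$ is a test function at any point $x\in G$ and $\nabla\varphi(x)$ is admissible, then $\cL\varphi(x)\ge0$.
\end{proposition}

\begin{proof}
Suppose that this fails at the origin, with $\varphi(0)=0$ and $e=\nabla\varphi(0)$. By adding $|x|^4$ we make the minimum strict.

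\smallskip
\noindent\textbf{Step 1.} \emph{Choice of coordinates.}
Since $-e\notin\cN(0)$, there is a unit vector $\tau$ with $-\tau\in T(0)$ and $\ip\tau e>0$. For small $s>0$, the point $a=\Phi(e)-s\tau$ lies in $\mathring\cW$, and $\ip aN>0$ for all unit normals $N$ of $K$ at points near $0$.

We replace $\cW$ by $\cW-a$. This does not change $\cL$. Afterwards $F>0$ away from the origin, and $\Phi(e)=s\tau$. Near $0$, a vector admissible for the new body is admissible for the old one. So Lemma \ref{LemReg} gives
\begin{equation}\label{offZ}
\text{the proposition holds at all points of $G\setminus Z$ near $0$.}
\end{equation}
From now on, the assumptions on the curvature and the contact angle are used only through \eqref{offZ}.

Write points as $h\tau+z$ with $z\in\tau^\perp\cong\R^n$. Since $-\tau\in T(0)$, the set $K$ coincides near $0$ with $\{h\le b(z)\}$ for a concave Lipschitz function $b$ on $\R^n$. If $0\in\mathring K$, we take $b\equiv1$. Near $0$ we also have $\{\varphi>0\}=\{h>w(z)\}$ for some $w\in C_c^\infty(\R^n)$. Put
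\[
f(p)=F(\tau+p)\quad(p\in\R^n),\qquad\xi_0=\nabla f(-\nabla w).
\]
The function $f$ is smooth and convex, its gradient is bounded, and $f(p)\ge c(1+|p|)$ for some $c>0$. By Euler's identity,
\begin{equation}\label{Euler}
\Phi(\tau+p)=\big(f(p)-\ip{p}{\nabla f(p)}\big)\tau+\nabla f(p).
\end{equation}
Thus $\xi_0(0)=0$, because $\Phi(e)=s\tau$. Also $\dv\xi_0(0)=\cL\varphi(0)<0$, because $\cL\varphi$ depends only on the oriented level sets of $\varphi$.

Choose $\rho,\gamma>0$ so small that on $\{|z|<2\rho\}$
\begin{equation}\label{xi0}
\dv\xi_0\le-\gamma,\qquad|\xi_0|\,(|p|+\operatorname{Lip}b)\le\tfrac14f(p)\quad\text{for all }p.
\end{equation}
We also require that \eqref{offZ} and the description of $K$ hold in $\bar B_\rho$, and that $h>w(z)$ on $G_0\setminus\{0\}$, where $G_0=G\cap\bar B_\rho$. Fix $t>0$ such that $h\ge w(z)+3t$ on $G_0\cap\partial B_\rho$.

Since $G$ is the closure of an open set, $G_0$ contains a closed ball $B'$ on which $h<w(z)+t/2$ and $h<b(z)$. Let $E\subset\R^n$ be the projection of $B'$, and let $Z'$ be the projection of $Z$. The compact set $Z'$ can be covered by finitely many balls with $\sum r_j^{n-1}$ as small as we wish. Hence there is a Lipschitz function $\eta:\R^n\to[0,1]$, vanishing near $Z'$, with
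\begin{equation}\label{eta}
\int_E\eta\ge\frac{|E|}2,\qquad16\sup|\nabla f|\int_{\R^n}|\nabla\eta|<\gamma|E|.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} \emph{Regularization of the visible part of $G_0$.}
Since $F>0$, the Hessian of $F^2/2$, and hence that of $f^2/2$, lies between two positive constants. The same is true for the Legendre transform $\omega$ of $f^2/2$. Moreover $\omega(0)<0$. For $\delta>0$ define
\[
g(y)=\min_{h\tau+z\in G_0}\Big\{h+\delta\,\omega\Big(\frac{z-y}\delta\Big)\Big\},\qquad y\in\R^n.
\]
This function is semiconcave and locally Lipschitz. It satisfies $g(z)\le h$ whenever $h\tau+z\in G_0$.

Suppose that $g(y)\le w(y)+t$, and let $x=h\tau+z$ be a minimizer. The quadratic growth of $\omega$ gives $|z-y|\le C\sqrt\delta$ and $g(y)\ge h-C\delta$, with $C$ independent of $\delta$ and $y$. Since $h\geq w(z)$, we can fix $\delta$ so small that for all such $y$ and $x$
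\begin{equation}\label{loc}
|y|\le\tfrac32\rho,\qquad g(y)\ge w(y)-t,\qquad x\in B_\rho,\qquad x\notin Z\ \text{ if }\eta(y)>0.
\end{equation}
The third statement holds because $h\le w(z)+2t$.

Let $y$ be a point of differentiability of $g$, with minimizer $x=h\tau+z$. Then $p=-\nabla g(y)$ equals $\nabla\omega((z-y)/\delta)$. By Legendre duality,
\[
z-y=\delta f(p)\nabla f(p),\qquad g(y)-h=\delta f(p)\big(\ip p{\nabla f(p)}-\tfrac12f(p)\big).
\]
Writing $Y=g(y)\tau+y$ and using \eqref{Euler}, we obtain
\begin{equation}\label{xY}
x-Y=\delta f(p)\big(\Phi(\tau+p)-\tfrac12f(p)\tau\big).
\end{equation}

For $\eps>0$ put
\[
\xi=\nabla f(-\nabla g),\qquad q=\Big(\min\Big\{w+t-g,\ \frac{b-g}\eps\Big\}\Big)_+.
\]
By \eqref{loc}, $q$ is a Lipschitz function with compact support in $\{|y|<2\rho\}$, and $q\le2t$. We fix $\eps$ so small that
\begin{equation}\label{eps}
q\ge\frac t2\ \text{ on }E,\qquad8t\eps\le\delta\min f^2.
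\end{equation}

\smallskip
\noindent\textbf{Step 3.} \emph{We claim that}
\begin{equation}\label{weak}
\int_{\R^n}\ip{\xi}{\nabla(\eta q)}\le0.
\end{equation}
Let $y\in\{\eta q>0\}$ be a point at which $g$ has a second order expansion, and let $x,p,Y$ be as above. By \eqref{loc}, $x\in B_\rho\setminus Z$. Since $g(y)<b(y)$, the point $Y$ is interior to the convex set $\{h\le b\}$. So every $N\in\cN(x)\setminus\{0\}$ satisfies $\ip{x-Y}N>0$, as well as $\ip\tau N\ge0$. By \eqref{xY}, $\tau+p$ is admissible at $x$.

For every $h'\tau+z'\in G_0$, the definition of $g$ gives
\[
g(y+z'-z)\le h'+\delta\,\omega\Big(\frac{z-y}\delta\Big),
\]
with equality at $x$. Let $\hat g$ be the second order Taylor polynomial of $g$ at $y$. It follows that, for every $\sigma>0$,
\[
h'\tau+z'\mapsto h'-\hat g(y+z'-z)+\sigma|z'-z|^2
\]
is a test function at $x$ with gradient $\tau+p$. Applying \eqref{offZ} and letting $\sigma\to0$, we get
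\[
-\tr\big(D^2f(-\nabla g)D^2g\big)\ge0\qquad\text{a.e. on }\{\eta q>0\}.
\]

Let $g_j$ be mollifications of $g$, and put $\xi_j=\nabla f(-\nabla g_j)$. By semiconcavity, the functions $\dv\xi_j=-\tr(D^2f(-\nabla g_j)D^2g_j)$ are uniformly bounded below on the support of $q$. They converge almost everywhere to the expression above. Fatou's lemma gives
\[
-\int\ip\xi{\nabla(\eta q)}=\lim_{j\to\infty}\int\eta q\dv\xi_j\ge0,
\]
which is \eqref{weak}.

\smallskip
\noindent\textbf{Step 4.} \emph{We claim that}
\begin{equation}\label{sign}
\ip{\xi-\xi_0}{\nabla q}\ge0\qquad\text{almost everywhere.}
\end{equation}
Where $\nabla q=\nabla w-\nabla g$, this is the monotonicity of $\nabla f$. At almost every other point $y$ with $\nabla q(y)\ne0$, we have $\nabla q=\nabla(b-g)/\eps$ and $b-g\le2t\eps$.

At such a point put $N=\tau-\nabla b(y)$. Since $h\le b(z)$ and $b$ is concave,
\[
\ip{x-Y}N=h-g(y)-\ip{\nabla b(y)}{z-y}\le b(y)-g(y)\le2t\eps.
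\]
Together with \eqref{xY} and \eqref{eps}, this yields $\ip{\Phi(\tau+p)}N\le\frac34f(p)$. Since $\nabla(b-g)=\tau+p-N$, we conclude that
\[
\ip\xi{\nabla(b-g)}=\ip{\Phi(\tau+p)}{\tau+p-N}\ge\tfrac14f(p)\ge\ip{\xi_0}{\nabla(b-g)}.
\]
The last inequality is \eqref{xi0}. This proves \eqref{sign}.

\smallskip
\noindent\textbf{Step 5.} \emph{Conclusion.}
By \eqref{xi0}, \eqref{weak} and \eqref{sign},
\[
\gamma\int\eta q\le\int\ip{\xi_0}{\nabla(\eta q)}\le\int\ip{\xi_0-\xi}{\nabla(\eta q)}\le\int q\ip{\xi_0-\xi}{\nabla\eta}.
\]
The left side is at least $\gamma t|E|/4$, and the right side is at most $4t\sup|\nabla f|\int|\nabla\eta|$. This contradicts \eqref{eta}.
\end{proof}

Next we show that the points of $Z$ account for no volume. Curvature bounds in the barrier sense are known to imply Lusin properties of this kind; see Santilli \cite{San} and also \cite{DM}. Our bound is one-sided and is used up to the wall, so we include a proof.

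\begin{lemma}\label{LemLusin}
Let $\mathcal A$ be the set of pairs $(x,e)$ such that $x\in Z$ and $e$ is an admissible unit touching normal at $x$. Then $\{x-t\Phi(e):(x,e)\in\mathcal A,\ t>0\}$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Let $V$ be the set of points $y=x-se$ with $(x,e)\in\mathcal A$, $s>0$ and $B_{2s}(x-2se)\cap G=\emptyset$. This set is $\sigma$-compact, and $x=\pi(y)$ is the unique point of $G$ nearest to $y$. For $y,y'\in V$ with nearest points $x,x'$, the ball condition gives
\[
|x'-x|^2+4\ip{x'-x}{x-y}\ge0.
\]
Adding the symmetric inequality, we find $|x'-x|\le2|y'-y|$. So $\pi$ is Lipschitz on $V$.

The function $\Psi(y)=\max_{z\in G}(\ip zy-\frac12|z|^2)$ is convex, and $\pi(y)\in\partial\Psi(y)$. Let $y=x-se\in V$ be a point at which Alexandrov's theorem applies to $\Psi$, with Hessian $A\ge0$. Put $A_\sigma=A+\sigma I$ with $\sigma>0$. For $z\in G$ and small $v$,
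\[
\ip z{y+v}-\tfrac12|z|^2\le\Psi(y+v)\le\Psi(y)+\ip xv+\tfrac12\ip{A_\sigma v}v.
\]
Taking $v=A_\sigma^{-1}(z-x)$, we see that
\[
z\mapsto\tfrac12|z-y|^2-\tfrac12\ip{A_\sigma^{-1}(z-x)}{z-x}
\]
is a test function at $x$ with gradient $se$. By Proposition \ref{PropKey},
\[
\tr\big(D^2F(e)A_\sigma^{-1}\big)\le\tr D^2F(e).
\]
Letting $\sigma\to0$, we get $\ker A\subset\R e$.

At $y$, the map $\pi$ has differential $A$ relative to $V$, and $\dist(\cdot,G)$ has gradient $-e$. Hence the Lipschitz map $(\pi,\dist(\cdot,G)):V\to Z\times\R$ has injective approximate differential almost everywhere. Since $\cH^{n+1}(Z\times\R)=0$, the area formula gives $|V|=0$.

Finally, let $(x,e)\in\mathcal A$ and $t>0$. For a large integer $j$ we have $y=x-(t/j)e\in V$, and
\[
x-t\Phi(e)=\pi(y)-j\,|\pi(y)-y|\,\Phi(\pi(y)-y).
\]
So the set in question is covered by countably many Lipschitz images of $V$.
\end{proof}

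\section{Heintze--Karcher Inequality in a Convex Container}\label{Sec4}

If $0\in\mathring\cW$, the bodies $y+t\cW$ exhaust $\R^{n+1}$. Theorem \ref{ThmConvex} is therefore a special case of the next proposition.

\begin{proposition}\label{PropHK}
Assume that for every $y\in\Omega$ there is $t>0$ with $(y+t\cW)\cap G\ne\emptyset$. Then
\begin{equation}\label{HKgen}
\int_\Sigma\frac{F(\nu)_+}{H^F}\rd A\ge\frac{n+1}n|\Omega|,
\end{equation}
with equality if and only if every component of $\Omega$ is a $\cW$-cap.
\end{proposition}

\begin{proof}
Put $M_+=\{x\in M:F(\nu(x))>0\}$ and
\[
Q=\Big\{(x,t):x\in M_+,\ 0<t\le\frac1{\max_i\kappa_i(x)}\Big\},\qquad\zeta(x,t)=x-t\Phi(\nu(x)).
\]
Let $Q'$ be the set of $(x,t)\in Q$ for which $y=\zeta(x,t)$ lies in $\Omega$ and $(y+s\cW)\cap G=\emptyset$ for $0<s<t$.

\smallskip
\noindent\textbf{Claim.} $\zeta(Q')$ contains almost every point of $\Omega$.

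Given $y\in\Omega$, let $t>0$ be the first time at which $y+t\cW$ meets $G$. The interior of this body misses $G$. A common point therefore has the form $x=y+t\Phi(e)$, where $e$ is a unit touching normal at $x$. We have $F(e)\ge0$, since otherwise $x\in y+s\cW$ for $s$ slightly less than $t$. As $y\in\mathring K$,
\[
t\ip{\Phi(e)}N=\ip{x-y}N>0\qquad\text{for all }N\in\cN(x)\setminus\{0\}.
\]
Thus $e$ is admissible.

By Lemma \ref{LemLusin}, $x\notin Z$ for almost every $y$. Then $x\in M$ and $e=\nu(x)$ by Lemma \ref{LemReg}, and comparison of second fundamental forms gives $t\kappa_i(x)\le1$. The Jacobian of $\zeta$ on $M\times\R$ is $|F(\nu)\prod_i(1-t\kappa_i)|$. So the pairs with $F(\nu)=0$ have a null image, and the Claim follows.

\smallskip
The area formula and the inequality of arithmetic and geometric means now give
\begin{align*}
|\Omega|&\le\int_{Q'}F(\nu)\prod_i(1-t\kappa_i)\rd t\rd A\le\int_QF(\nu)\prod_i(1-t\kappa_i)\rd t\rd A\\
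&\le\int_{M_+}F(\nu)\int_0^{n/H^F}\Big(1-\frac{tH^F}n\Big)^n\rd t\rd A=\frac n{n+1}\int_{M_+}\frac{F(\nu)}{H^F}\rd A.
\end{align*}
This is \eqref{HKgen}.

\smallskip
Suppose that equality holds. Then $Q'$ is dense in $Q$, and ${\rm d}(\Phi\circ\nu)=\kappa\,{\rm Id}$ on $M_+$. In graph coordinates, the first $n$ components of $\Phi\circ\nu$ satisfy $\partial_i\Phi^j=\kappa\delta_{ij}$. Choosing $j\ne i$, we get $\partial_i\kappa=\partial_j\partial_i\Phi^j=0$ in the sense of distributions.

On a component $M_0$ of $M_+$, the number $r=1/\kappa>0$ and the point $y=x-r\Phi(\nu(x))$ are therefore constant. Approximating $(x,r)$ by elements of $Q'$, we find that $y\in K$ and that
\[
D=\bigcup_{0<s\le r}(y+s\mathring\cW)
\]
misses $G$. This $D$ is the interior of the convex hull of $\{y\}\cup(y+r\cW)$, and $D\cap\mathring K\subset\Omega$. We show that $D\cap\mathring K$ is a $\cW$-cap and a component of $\Omega$.

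Write $T=T(y)$. We first observe that
\begin{equation}\label{star}
\text{if }x=y+r\Phi(e)\in(\Sigma\setminus Z)\cap(y+T),\ |e|=1,\ F(e)\ge0,\ \text{ then }x\in M,\ \nu(x)=e.
\end{equation}
Indeed, $e$ is a touching normal at $x$. Write $x-y=\lambda(y'-y)$ with $y'\in\mathring K$, and let $N\in\cN(x)\setminus\{0\}$. Then $\ip{x-y}N\ge0$, and equality would give $\ip{y'-x}N=0$, which is impossible. So $e$ is admissible, and Lemma \ref{LemReg} applies.

Let $C=\bigcup_{s>0}s\mathring\cW$ and $\Gamma=\{y+r\Phi(e):F(e)>0\}\cap(y+T)$. Seen from $y$, the hypersurface $\Gamma$ is a radial graph over the directions in the open convex cone $C\cap T$. Hence it is connected. So is $\Gamma\setminus Z$, because $Z$ is closed and $\cH^{n-1}$-null. The set $M_0$ is open in $\Gamma\setminus Z$, and by \eqref{star} it is also closed. Thus $M_0=\Gamma\setminus Z$ and $\overline\Gamma\subset\Sigma$.

Next we show that
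\begin{equation}\label{front}
\partial D\cap(y+T)\subset\overline\Gamma.
\end{equation}
If $0\in\cW$, then $\partial D=y+r\partial\cW$ and this is clear. If $0\notin\cW$, it suffices to prove that $T\subset C$. Otherwise the set $\{y+r\Phi(e):F(e)=0\}\cap(y+T)$ is a non-empty $(n-1)$-manifold in $\overline\Gamma$, so it contains a point $x\notin Z$. By \eqref{star}, $x\in M$. By continuity, the second fundamental form of $M$ at $x$ is positive definite. But the segment from $x$ to $y$ is tangent to $M$ at $x$, and near $x$ it lies in $\overline D\cap\mathring K\subset\overline\Omega$. This contradiction proves \eqref{front}.

Every point of $D\cap(y+T)$ lies on a segment from $y$ to $\Gamma\subset K$. Hence $D\cap(y+T)=D\cap\mathring K$. By \eqref{front}, this set is a $\cW$-cap whose boundary in $\mathring K$ lies in $\Sigma$, so it is a component of $\Omega$. By the Claim, every component arises in this way.

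Conversely, on the surface of a $\cW$-cap we have $H^F=n/r$ and $rF(\nu)=\ip{x-y}\nu\ge0$. The field $x-y$ is tangent to the rest of its boundary almost everywhere. The divergence theorem gives equality in \eqref{HKgen} for each cap, and we sum over the components.
\end{proof}

\section{Heintze--Karcher Inequality in a Wedge}\label{Sec5}

Let $K=\W$ and $\cW=\bar B_1(\kk)$. If $|\kk|\ge1$, the balls $y+t\cW$ no longer fill the space, and we must show that they cannot avoid $G$.

\begin{proof}[Proof of Theorem \ref{ThmWedge}]
By Proposition \ref{PropHK}, it suffices to rule out a point $y\in\Omega$ for which all the balls $y+t\cW$ miss $G$. Suppose that there is one. Since $\W\setminus G$ is bounded, we have $\cW\cap\W\subset\{0\}$.

For $z\in\partial\W$ put $I(z)=\{i:z\in P_i\}$, $S=\bigcap_{i\in I(z)}P_i$ and $d=\dist(\cdot,S)$.

\smallskip
\noindent\textbf{Claim.} There are $z\in\partial\W\setminus G$, a unit vector $e\perp S$ and $\sigma>0$ such that
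\begin{equation}\label{exit}
\ip xe\ge\sigma d(x)\ \text{ on }\W,\qquad\ip{\Phi(e)}{\bar N_i}\ge0\ \text{ for }i\in I(z).
\end{equation}
The last inequalities are strict unless $S=\{0\}$.

Assume first that $\cW\cap\W=\emptyset$. Then there is a last time $t>0$ at which $y+t\cW$ meets $\W$, say at $z$. The outer unit normal $e$ of this ball at $z$ satisfies $-e\in\cN(z)$, and
\[
t\ip{\Phi(e)}{\bar N_i}=\ip{z-y}{\bar N_i}>0\qquad\text{for }i\in I(z).
\]
By compactness, $-\sum_{i\in I(z)}\ip x{\bar N_i}\ge c\,d(x)$ on $\W$ for some $c>0$. So it suffices to subtract from $e$ a small positive multiple of $\sum_{i\in I(z)}\bar N_i$ and to normalize.

Assume next that $\cW\cap\W=\{0\}$. Then $|\kk|=1$ and $\kk\in\cN(0)$. The balls $y+t\cW$ cover the half-space $\{\ip{x-y}{\kk}>0\}$, which contains $\kk^\perp$. The cone $\W\cap\kk^\perp$ therefore misses $G$, and so it equals $\{0\}$. We take $z=0$ and $e=-\kk$, for which $S=\{0\}$ and $\Phi(e)=0$. This proves the Claim.

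\smallskip
\noindent\textbf{Case 1.} $S\ne\{0\}$.

Here $S$ has codimension at least two. Otherwise $e=-\bar N_i$, and $\ip{\Phi(e)}{\bar N_i}=\cos\theta_0^i-1<0$.

The set $\{x\in\W:I(x)=I(z)\}$ is open in $S$, convex and unbounded. It contains both $z\notin G$ and points of $G$. Hence we can find $p\notin G$ in this set and $r>0$ such that $G\cap S\cap B_r(p)\ne\emptyset$ and $\bar B_{2r}(p)$ meets no $P_j$ with $j\notin I(z)$.

Write $x^S$ for the projection of $x$ to $S$, and let $x_\eps$ minimize
\[
\varphi_\eps(x)=\ip xe-\sqrt\eps\,d(x)^2+\eps|x^S-p|^2
\]
on $G\cap\bar B_{2r}(p)$. For small $\eps>0$ we have
\[
\tfrac\sigma2d(x_\eps)+\eps|x_\eps^S-p|^2\le\varphi_\eps(x_\eps)<\eps r^2.
\]
Thus $x_\eps\in B_{2r}(p)$, and $x_\eps^S\ne p$ because $p\notin G$. The vector $\nabla\varphi_\eps(x_\eps)$ tends to $e$ and has a non-zero component in $S$. By the strict form of \eqref{exit}, it is admissible for small $\eps$. But
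\[
|\nabla\varphi_\eps|\,\cL\varphi_\eps\le-2\sqrt\eps+2n\eps<0,
\]
contrary to Proposition \ref{PropKey}.

\smallskip
\noindent\textbf{Case 2.} $S=\{0\}$.

Now $z=0\notin G$, so $a=\min_G\ip\cdot e$ is positive. The points of $\mathring\W$ with $\ip xe<a$ belong to $\Omega$. The section $\mathring\W\cap\{\ip xe=a\}$ contains a point $p\in\Omega$, since otherwise it would be a flat piece of $\Sigma$, whereas $H>0$ on $M$. Let $x_\eps$ minimize
\[
\varphi_\eps(x)=\ip xe-\eps|x-p|^{-n}
\]
on $G$. Along a sequence $\eps\to0$ we have $x_\eps\to x_0\in G$, with $\ip{x_0}e=a$. The vector $v=n|x_0-p|^{-n-2}(x_0-p)$ is orthogonal to $e$, so at $x_\eps$
\[
\Phi(\nabla\varphi_\eps)=\Phi(e)+\eps v+o(\eps),\qquad\cL\varphi_\eps=-2n\eps|x_0-p|^{-n-2}+o(\eps).
\]

For small $\eps$, every $P_i$ through $x_\eps$ contains $x_0$, and then $\ip v{\bar N_i}>0$. Moreover $-\nabla\varphi_\eps(x_\eps)\notin\cN(x_\eps)$, because $\cN(x_\eps)\perp x_\eps$ while $\ip{\nabla\varphi_\eps(x_\eps)}{x_\eps}\to a>0$. So $\nabla\varphi_\eps(x_\eps)$ is admissible, and we again contradict Proposition \ref{PropKey}.
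\end{proof}

\section{Alexandrov-Type Theorem}\label{Sec6}

\begin{proof}[Proof of Theorem \ref{ThmAlex}]
We first prove the Minkowski formula
\begin{equation}\label{Mink}
n\int_\Sigma(1+\ip\nu\kk)\rd A=(n+1)H|\Omega|.
\end{equation}
Under (b), the divergence theorem and \eqref{k0} show that the functional equals $\int_\Sigma(1+\ip\nu\kk)\rd A-H|\Omega|$. Differentiating along the dilations of $\W$ gives \eqref{Mink}.

Under (a), $\Sigma$ has finite area. Hence $\Omega$ has finite perimeter and $\int_\Sigma\ip x\nu\rd A=(n+1)|\Omega|$. As in \cite{JWXZ1,JWXZ2}, consider on $\Sigma\setminus Z$ the bounded tangent field
\[
X=F(\nu)x-\ip x\nu\Phi(\nu),\qquad\dv_\Sigma X=nF(\nu)-H\ip x\nu.
\]
Let $\mu$ be the outer conormal along $P_i$. The vector $F(\nu)\mu-\ip{\Phi(\nu)}\mu\nu$ is obtained by projecting $\Phi(\nu)$ to the plane spanned by $\mu,\nu$ and rotating by a right angle. This plane contains $\bar N_i$, and $\Phi(\nu)\perp\bar N_i$. So the vector is parallel to $\bar N_i$, and $\ip X\mu=0$.

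Cover $Z$ by finitely many balls $B_{r_j}(x_j)$ with $x_j\in Z$ and $\sum r_j^{n-1}<\eps$. Let $\eta$ be a cutoff function that vanishes on these balls and equals $1$ outside the doubled balls. By (a), we can arrange that $\int_\Sigma|\nabla\eta|\rd A\le C\eps$. Integrating $\dv_\Sigma(\eta X)$ and letting $\eps\to0$ gives \eqref{Mink}.

Since $|\kk|\le1$, \eqref{Mink} shows that $H\ge0$, with strict inequality if $|\kk|<1$. Thus $H>0$, and \eqref{Mink} says that equality holds in \eqref{HKwedge}. By Theorem \ref{ThmWedge}, every component of $\Omega$ is a capillary cap, necessarily of radius $n/H$. Since $\W$ has finitely many tangent cones, there are finitely many such caps up to translation. As $|\Omega|<\infty$, the number of components is finite.
\end{proof}

\begin{remark}
Assumptions (a) and (b) are used only to prove \eqref{Mink}. We do not know whether Theorem \ref{ThmAlex} holds without them.
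\end{remark}

\appendix

\section{Examples in a Wedge}\label{App}

\begin{example}\label{ExCrease}
Let $|\kk|\le1$. Let $\Omega$ be the union of two unit balls, far from $\partial\W$, whose centers are at distance $2a\in(0,2)$. The singular set $Z$ is an $(n-1)$-sphere of radius $\sqrt{1-a^2}$, so $\cH^{n-1}(Z)\to0$ as $a\to1$. Let $\Delta$ be the flat disk bounded by $Z$. The divergence theorem on the two halves of $\Omega$ gives $(n+1)|\Omega|=|\Sigma|+2a|\Delta|$. Since $H=n$ and $\int_\Sigma\nu\rd A=0$, the left side of \eqref{HKwedge} equals $|\Sigma|/n$. Hence \eqref{HKwedge} fails.
\end{example}

\begin{example}\label{ExFlat}
Let $|\kk|>1$. Take a smooth closed convex hypersurface in $\mathring\W$ that contains a flat disk with normal $-\kk/|\kk|$ and has $H>0$ off this disk. Approximate it in $C^2$ by hypersurfaces with positive principal curvatures. The weight $1+\ip\nu\kk$ is uniformly negative near the disk, and $1/H$ stays bounded away from it. So the left side of \eqref{old} tends to $-\infty$.
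\end{example}

\begin{example}\label{ExOrthant}
Let $\W=[0,\infty)^{n+1}$, and let $\cos\theta_0^i=-\sigma$ for all $i$, where $(n+1)^{-1/2}<\sigma<n^{-1/2}$. Then $\kk=\sigma(1,\dots,1)$ has length greater than $1$. Each positive coordinate axis meets $B_1(\kk)$, and by convexity so does each ray of $\W$. Hence, for $y=0$ and $r=1$, the set $D\cap\mathring\W$ is a capillary cap. It fills the vertex of the wedge and gives equality in \eqref{HKwedge}.
\end{example}

\end{document}
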